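\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\om}{\omega}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}

\begin{document}

\title{Indestructible cofinitary groups without forcing axioms}
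\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that a single maximal cofinitary group remains maximal after Miller forcing, Sacks forcing and every Miller partition forcing. We also characterize the sizes of Cohen indestructible maximal cofinitary groups by a covering property of sets of reals. From this we obtain a group which is indestructible by all strongly proper forcings, outside of one constellation of cardinal characteristics for which we know no model.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup of $S_\infty$ is \emph{cofinitary} if the identity is its only element with infinitely many fixed points, and it is a \emph{maximal cofinitary group} if no larger subgroup is cofinitary. The algebraic background is surveyed by Cameron~\cite{Ca}. Zhang~\cite{Zh} brought forcing to the subject, and Brendle, Spinas and Zhang~\cite{BSZ} showed that every maximal cofinitary group has size at least $\non(\cM)$.

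A maximal cofinitary group is \emph{$\mathbb P$-indestructible} if the same set of permutations is still maximal after forcing with $\mathbb P$. Kastermans and Zhang~\cite{KZ} obtained a Miller indestructible group from a diamond principle. Fischer, Schrittesser and T\"ornquist~\cite{FST} found a co-analytic Cohen indestructible group in $L$. Fischer and Schembecker~\cite{FS} treated iterations and products of Sacks forcing under CH. Building on~\cite{FSw}, Fischer, Schembecker and Schrittesser~\cite{FSS} introduced tight cofinitary groups, which survive Cohen, Sacks, Miller and Miller partition forcing, and constructed them from $\mathsf{MA}(\sigma\text{-centered})$. Related results are Raghavan's strongly maximal family of functions from $\fb=\fc$~\cite{Ra1} and Pelayo-G\'omez's tight mad family from $\fd=\aleph_1$~\cite{PG}.

Each of these constructions is a transfinite diagonalization which needs an axiom beyond ZFC. Horowitz and Shelah~\cite{HS} gave an explicit construction in ZFC, later simplified by Schrittesser~\cite{Sc}. Their group is Borel, so the group computed in the ground model loses its maximality as soon as a real is added~\cite{FSw}. We combine their method with a non-definable choice of generators, and ask how much indestructibility can then be had in ZFC.

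Our first main result (Theorem~\ref{zfc}) is that ZFC proves the existence of one maximal cofinitary group which is indestructible by Miller forcing, Sacks forcing and all Miller partition forcings. Our second main result (Theorem~\ref{cohen}) is that a Cohen indestructible group exists unless
\begin{equation}\label{exc}\tag{$*$}
\begin{gathered}
\max\{\fb,\fs,\cov(\cM),\cov(\cN)\}<\non(\cE)=\non(\cM)\le\fd\\
\text{and}\quad \non(\cM)<\max\{\fd,\non(\cN)\}.
\end{gathered}
\end{equation}
Here $\cE$ is the $\sigma$-ideal generated by the closed null sets. This group also survives all countable support iterations of Cohen, Sacks and Miller forcing. We know of no model of \eqref{exc}, but we have not refuted it. So for Cohen forcing, and for iterations, we fall short of a theorem of ZFC. We do not claim that our groups are tight.

Section 2 introduces fences, the covering property on which everything rests. In Section 3 we turn a set of reals with a fence into a group. Section 4 proves the first main result. Sections 5 and 6 give two constructions of fences, which together prove the second. We end with applications and questions.

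\section{Fences}

We write $V[c]$ for an extension by one Cohen real. Borel sets are reinterpreted in extensions through their codes, while groups and arbitrary sets of reals are not. We identify $\om^\om$ with the set of sequences in $2^\om$ that contain infinitely many ones. We write $f=^\infty g$ if $f$ and $g$ agree infinitely often, and otherwise call them \emph{eventually different}.

Throughout, $\lambda=\non(\cM)$. We use the following standard facts (see~\cite{BJ,Bl}). For fewer than $\lambda$ functions there is a function eventually different from all of them. We have $\fb,\fs,\cov(\cN),\non(\cE)\le\lambda$, as well as $\fs\le\fd$ and $\non(\cE)\le\non(\cN)$. Cohen forcing preserves non-meager sets and unbounded families. We fix an unbounded family $\cU$ of $\fb$ many strictly increasing positive functions. It is unbounded on every infinite subset of $\om$.

\begin{defi}
A \emph{fence} for $X\subseteq2^\om$ is a family $\cH$ of $G_\delta$ subsets of $2^\om$ such that every member of $\cH$ has finite intersection with $X$, and $\cH$ covers $2^\om$ in $V[c]$.
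\end{defi}

Let $\cW$ be the space of all maps $w:\om^{<\om}\to2^{<\om}$ which preserve length and extension. It is homeomorphic to $2^\om$. Each $w\in\cW$ induces a map $\hat w:\om^\om\to2^\om$, and $(w,a)\mapsto\hat w(a)$ is continuous.

\begin{lem}\label{names}
A family $\cH$ of Borel sets covers $2^\om$ in $V[c]$ iff for every $w\in\cW$ there is $H\in\cH$ such that $\hat w^{-1}(H)$ is non-meager.
\end{lem}

\begin{proof}
If all $\hat w^{-1}(H)$ are meager and $a\in\om^\om$ is Cohen over $V$, then $\hat w(a)$ is not covered. Conversely, let $p$ force that $\dot y$ is not covered. Choose conditions $p_s$ for $s\in\om^{<\om}$ such that $p_\emptyset=p$, the $p_{s^\frown i}$ form a maximal antichain below $p_s$, and $p_s$ decides $\dot y\rs|s|$. Let $w(s)$ be the decided value. Below $p$ the generic filter selects a branch $\dot a$, which is Cohen over $V$ and satisfies $\dot y=\hat w(\dot a)$. If some $\hat w^{-1}(H)$ were comeager in $[s]$, then $p_s$ would force $\dot y\in H$.
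\end{proof}

\begin{prop}\label{necessary}
Let $\cG$ be a Cohen indestructible maximal cofinitary group. Then some set of size $|\cG|$ has a fence of size $|\cG|$.
\end{prop}

\begin{proof}
Identify $S_\infty$ with $\om^\om\subseteq 2^\om$ by a homeomorphism. For a word $v$ in the elements of $\cG$ and one variable, let $H_v$ be the set of $h\in S_\infty$ such that $v[h]$ is not the identity but has infinitely many fixed points. This is a $G_\delta$ set disjoint from $\cG$. In $V[c]$, maximality places every $h\in S_\infty\setminus\cG$ in some $H_v$. Adding the singletons of $\cG$ and of the countable set $2^\om\setminus S_\infty$, we obtain a fence for $\cG$.
\end{proof}

\section{From fences to cofinitary groups}

In this section we fix a set $X\subseteq2^\om$, a family $\cH$ of $G_\delta$ sets each having finite intersection with $X$, and a non-meager set $N\subseteq\om^\om$, such that $|\cH|,|N|\le|X|$. A generic extension $W$, possibly the trivial one, is \emph{admissible} if in $W$ the set $N$ is non-meager and $\cH$ covers $2^\om$.

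\subsection{Surgery on a free action}
The action below and the idea of altering it on sparse sets come from~\cite{HS,Sc}.

A \emph{word over $A$} is a finite string of symbols $a^{\pm1}$ with $a\in A$, and $F(A)$ is the free group of reduced words. If the letters of $w$ are binary sequences, then $w\rs m$ is the word obtained by restricting each letter to $m$, without cancelling. For $w\in F(X)$, the word $w\rs m$ is reduced for all large $m$.

By residual finiteness, choose finite groups $\Gamma_n$ and homomorphisms $F(2^n)\to\Gamma_n$ whose kernels contain no non-trivial reduced word of length at most $2n$. Taking products with large cyclic groups, arrange that
\[
|\Gamma_n|>\sum_{j<n}|\Gamma_j|+n\,(2^{n+1}+1)^n .
\]
Words over $2^n$ act on $\Gamma_n$ by left multiplication. Let $\Omega$ be the disjoint union of the $\Gamma_n$, and call $\Gamma_n$ \emph{level $n$}. Our group will act on the countable set $\Omega$. Let $F(X)$ act by $\rho(w)(a)=(w\rs n)\cdot a$ for $a\in\Gamma_n$. If $w\ne1$, then $\rho(w)$ has no fixed points in large levels.

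A \emph{bridge} is a pair $(a,b)\in\Omega^2$ such that the level of $a$ is at most the level of $b$. It \emph{starts} at the level of $a$ and \emph{touches} the levels of $a$ and $b$.

\begin{lem}\label{surgery}
For $y\in X$ let $B_y$ be a set of bridges. Assume:
\begin{enumerate}[(B1)]
\item no level is touched by two members of $B_y$;
\item for $y\ne y'$, there are only finitely many levels at which both a member of $B_y$ and a member of $B_{y'}$ start;
\item for each $w\in F(X)$, only finitely many $(a,b)\in B_y$ satisfy $b=\rho(w)(a)$.
\end{enumerate}
Let $\pi_y$ exchange $\rho(y)(a)$ and $b$ for every $(a,b)\in B_y$ and fix all other points. Let $g$ be the homomorphism on $F(X)$ with $g(y)=\pi_y\circ\rho(y)$. Then:
\begin{enumerate}
\item $g(y)(a)=b$ for $(a,b)\in B_y$;
\item $g(w)$ and $\rho(w)$ differ in at most $2|w|$ points of each level;
\item $g(w)$ has finitely many fixed points whenever $w\neq1$.
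\end{enumerate}
\end{lem}

\begin{proof}
By (B1), $\pi_y$ is well defined, and (1) is clear. Also $g(y)^{\pm1}$ differs from $\rho(y)^{\pm1}$ in at most two points of each level. Since $\rho$ preserves levels, (2) follows by considering the first letter at which the two evaluations diverge.

For (3), let $\ell=|w|$ and let $Y$ be the set of letters of $w$. Let $\Delta$ be the graph on $\Omega$ with an edge $p\to\rho(y)(p)$ for each $p\in\Omega$ and $y\in Y$. Define $\Delta'$ in the same way from $g$. Loops and double edges count as cycles. For $(a,b)\in B_y$ put $a^+=\rho(y)(a)$ and $b^-=\rho(y)^{-1}(b)$. Then $\Delta'$ arises from $\Delta$ by replacing, for each such bridge, the edges $a\to a^+$ and $b^-\to b$ by the \emph{new} edges $a\to b$ and $b^-\to a^+$.

Every fixed point of $g(w)$ is within distance $\ell$ of a cycle of $\Delta'$ of length at most $\ell$. As $\Delta'$ is locally finite, it suffices to show that there are only finitely many such cycles. By the choice of the $\Gamma_n$ and by (B1)--(B3), there is $n_0$ such that for $n\ge n_0$:
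\begin{enumerate}[(i)]
\item $\Delta$ has no cycle of length at most $\ell$ in level $n$;
\item there is at most one pair of $y\in Y$ and $(a,b)\in B_y$ with $a\in\Gamma_n$;
\item for this bridge, the $\Delta$-distance between $a$ and $b$ exceeds $\ell+2$.
\end{enumerate}
Suppose that $Z$ is a cycle of $\Delta'$ of length at most $\ell$ whose lowest level is some $n\ge n_0$. The lower end of a new edge lies in the starting level of its bridge. Hence all new edges of $Z$ which meet level $n$ belong to the single bridge $(a,b)$ of (ii). There is at least one such edge, since otherwise $Z$ contradicts (i).

Start at the end of this edge which lies in $\{a,a^+\}$ and follow $Z$ away from the edge until a new edge is reached. This gives a path of old edges in level $n$, of length less than $\ell$, which ends in $\{a,a^+,b,b^-\}$. By (iii) it ends in $\{a,a^+\}$. Each of $a$ and $a^+$ is an end of only one of the two new edges, so the path joins $a$ to $a^+$. Together with the deleted edge $a\to a^+$ it forms a cycle of $\Delta$, contradicting (i). So every short cycle meets one of the finitely many points below level $n_0$.
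\end{proof}

\subsection{Types of bridges}
To satisfy (B3) we must recognize bridges which stay away from $\rho$. This is where $\cH$ is used.

\begin{defi}
Let $(a,b)$ be a bridge starting at level $n\ge m$. There is at most one reduced word $u$ over $2^n$ of length at most $m$ with $u\cdot a=b$. If there is one, the \emph{$m$-type} of $(a,b)$ is $u\rs m$. Otherwise it is $\infty$. Let $T$ be the set of all pairs $(m,\tau)$, where $\tau$ is $\infty$ or a word over $2^m$ of length at most $m$.
\end{defi}

For each $m$ there are finitely many $m$-types. For $w\in F(X)$ and all large $m$, every bridge $(a,\rho(w)(a))$ which starts at a level $\ge m$ has $m$-type $w\rs m$.

\begin{lem}\label{tall}
There is a family $\cK$ of at most $|X|$ subsets of $T$ such that:
\begin{enumerate}
\item for each $K\in\cK$ there is $w_K\in F(X)$ such that for every other $w\in F(X)$, only finitely many $(m,w\rs m)$ belong to $K$;
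\item in every admissible $W$, each infinite subset of $T$ has infinite intersection with a member of $\cK$.
\end{enumerate}
\end{lem}

\begin{proof}
For $H\in\cH$ fix open sets $2^\om=O^H_0\supseteq O^H_1\supseteq\cdots$ with intersection $H\setminus X$. A \emph{gauge} is a function $r:T\to\om$ of one of the following kinds, where the value is $0$ if no $k$ qualifies.
\begin{enumerate}[(a)]
\item $r(m,\tau)$ is the length of $\tau$, and $r(m,\infty)=m$.
\item For a fixed word $v$ over $X$, not necessarily reduced, $r(m,\tau)$ is the largest $k\le m$ with $\tau\rs k=v\rs k$.
\item For fixed $H\in\cH$ and $i\in\om$, $r(m,\tau)$ is the largest $k\le m$ such that $\tau$ has an $i$-th letter $t$ and $[t]\subseteq O^H_k$.
\end{enumerate}
For $x\in N$ let $f_x(m)$ be the least $k$ with $k+\max_{j\le k}x(j)\ge m$. Then $f_x(m)\to\infty$. Let $\cK$ consist of the sets
\[
\{(m,\tau)\in T: r(m,\tau)\ge f_x(m)\},\qquad r\text{ a gauge},\ x\in N.
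\]
For $w\in F(X)$ the sequence $r(m,w\rs m)$ is bounded, unless $r$ is of kind (b) and $w=v$. This gives (1).

For (2), work in $W$ and let $A\subseteq T$ be infinite. We first find a gauge which is unbounded on $A$. If (a) is bounded on $A$, pass to an infinite subset in which the words have the same length and the same exponents, and in which for each $i$ the $i$-th letters converge to some $y_i\in2^\om$. If all $y_i$ lie in $X$, a gauge of kind (b) works. Otherwise some $y_i$ lies in $H\setminus X$ for some $H\in\cH$, and a gauge of kind (c) works.

Now choose $(m_k,\tau_k)\in A$ with $m_k$ strictly increasing and $r(m_k,\tau_k)\ge k$. Since $N$ is unbounded in $W$, some $x\in N$ has $x(k)\ge m_k$ for infinitely many $k$. For these $k$ we have $f_x(m_k)\le k\le r(m_k,\tau_k)$.
\end{proof}

\subsection{The group}

\begin{thm}\label{group}
There is a cofinitary group $\cG$, free of rank $|X|$, such that in every admissible $W$ each injection $h:\Omega\to\Omega$ satisfies $h=^\infty f$ for some $f\in\cG$. In particular, $\cG$ is maximal in every admissible $W$.
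\end{thm}

\begin{proof}
Partition $\om$ into infinite sets $L_s$ for $s\in\om^{<\om}$. For $s$ of length $m$, a \emph{block at $s$} is a family $\langle\beta_t:t\in2^m\rangle$ of bridges which start at pairwise distinct levels in $L_s\setminus m$ and have a common $m$-type. For each $s$ enumerate the blocks at $s$ in order type $\om$. For $x\in\om^\om$ let $\beta(x,m)$ be the $x(m)$-th block at $x\rs m$, and let $\tau(x,m)$ be its $m$-type. Call $m$ \emph{active} for $x$ if all levels touched by $\beta(x,m)$ are above all levels touched by the blocks $\beta(x,m')$ with $m'<m$.

Take $\cK$ from Lemma~\ref{tall} and fix an injection $(x,K)\mapsto y(x,K)$ of $N\times\cK$ into $X$. For $y=y(x,K)$, let $B_y$ consist of the bridges
\[
\beta(x,m)_{y\rs m},\qquad m\text{ active for }x,\quad (m,\tau(x,m))\in K,
\]
except for those which lie in the graph of $\rho(w_K)$. For the remaining $y\in X$ let $B_y=\emptyset$.

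Condition (B1) holds because only active $m$ are used, and (B3) follows from Lemma~\ref{tall}(1). For (B2), let $y=y(x,K)$ and $y'=y(x',K')$ be distinct. Two of their bridges can start at the same level only if they belong to the same $m$ and $x\rs m=x'\rs m$. If $x\ne x'$, this bounds $m$. If $x=x'$, we also need $y\rs m=y'\rs m$, which again bounds $m$. By Lemma~\ref{surgery}, $\cG=g[F(X)]$ is cofinitary and free of rank $|X|$.

Now work in an admissible $W$ and let $h$ be an injection. For $m\le n$, call $a\in\Gamma_n$ \emph{$m$-good} if $(a,h(a))$ is a bridge and one of the following holds: its $m$-type is $\infty$, or the word $u$ defining its $m$-type agrees with $h$ at more than $n$ points of $\Gamma_n$. Every level $n\ge m$ contains an $m$-good point. Indeed, at most $\sum_{j<n}|\Gamma_j|$ of its points are sent to lower levels. If none of the other points gives type $\infty$, then they are distributed among at most $(2^{n+1}+1)^n$ words, and one word receives more than $n$ of them.

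Call a block at $s$ \emph{good} if all its bridges have the form $(a,h(a))$ with $a$ being $|s|$-good. There are only finitely many $|s|$-types and $L_s$ is infinite, so there are good blocks at $s$ above any prescribed level. Hence for comeager many $x$ the set
\[
C_x=\{m: m\text{ is active for }x\text{ and }\beta(x,m)\text{ is good}\}
\]
is infinite. Choose such an $x$ in $N$. By Lemma~\ref{tall}(2) there is $K\in\cK$ such that $(m,\tau(x,m))\in K$ for infinitely many $m\in C_x$. Put $y=y(x,K)$, and for these $m$ write $\beta(x,m)_{y\rs m}=(a_m,h(a_m))$.

If infinitely many of these bridges lie in $B_y$, then $h=^\infty g(y)$. Otherwise $h(a_m)=\rho(w_K)(a_m)$ for infinitely many of these $m$. Let $m$ be a large one, and let $n\ge m$ be the level of $a_m$. The word defining the $m$-type is $w_K\rs n$, so by goodness $h$ agrees with $\rho(w_K)$ at more than $n\geq 2|w_K|$ points of level $n$. By Lemma~\ref{surgery}(2), $h$ agrees with $g(w_K)$ at one of them. Thus $h=^\infty g(w_K)$.

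Finally, if $h\notin\cG$ is a permutation and $h=^\infty f\in\cG$, then $f^{-1}h$ is a non-identity permutation with infinitely many fixed points. So $\cG$ is maximal in $W$.
\end{proof}

\begin{cor}\label{criterion}
There is a Cohen indestructible maximal cofinitary group of size $\kappa$ iff $\kappa\ge\non(\cM)$ and some set of size $\kappa$ has a fence of size $\kappa$.
\end{cor}

\begin{proof}
The condition is necessary by \cite{BSZ} and Proposition~\ref{necessary}. For sufficiency, apply Theorem~\ref{group} with $N$ of size $\non(\cM)$. Both $V$ and $V[c]$ are then admissible.
\end{proof}

\section{Miller and Sacks indestructibility in ZFC}

Let $I$ be a $\sigma$-ideal on $2^\om$ or $\om^\om$ which is generated by closed sets, and let $P_I$ be the forcing of $I$-positive Borel sets. Then $P_I$ is proper, keeps the ground model reals non-meager and has continuous reading of names \cite[Section 4.1]{Za}. Every positive Borel set contains a positive $G_\delta$ set~\cite{So}.

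Following Sabok and Zapletal~\cite{SZ}, we say that $P_I$ \emph{adds one continuous degree} if every new real is the image of the generic point under a ground model homeomorphism between $G_\delta$ sets. They show that this holds for Miller forcing and whenever $P_I$ is $\om^\om$-bounding. The bounding case includes Sacks forcing. It also includes Miller partition forcing~\cite{Sp}, for which $I$ is generated by a partition of $2^\om$ into compact sets. A forcing which adds one continuous degree adds no Cohen real, since the two halves of a Cohen real are mutually generic.

The next lemma is essentially due to Kechris and Solecki~\cite{KS}.

\begin{lem}\label{wide}
Suppose that $P_I$ adds no Cohen real, and let $B$ be a positive $G_\delta$ set without positive singletons. Then $B$ contains $\fc$ many pairwise disjoint positive $G_\delta$ sets.
\end{lem}

\begin{proof}
Work in the Polish space $B$ with a complete metric. After removing the open sets in $I$, we may assume that all non-empty open sets are positive. Every non-empty open $U$ contains a positive closed nowhere dense set $F_U$. Otherwise $I$ would be the meager ideal on $U$, and $U$ would add a Cohen real.

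Since $F_U$ is nowhere dense, we can choose non-empty open sets $U_{i,\varepsilon}$, for $i\in\om$ and $\varepsilon\in2$, with the following properties. They are arbitrarily small, their closures are pairwise disjoint subsets of $U\setminus F_U$, and for each $\varepsilon$ every neighborhood of a point of $F_U$ contains some $U_{i,\varepsilon}$. Iterating this gives open sets $U_\sigma$ for $\sigma\in(\om\times2)^{<\om}$, with diameters tending to $0$ along branches.

For $t\in2^\om$ let $C_t$ be the set of points determined by the branches whose sequence of second coordinates is $t$. These are pairwise disjoint $G_\delta$ sets. If $C_t$ is covered by countably many closed sets, then by the Baire category theorem one of them contains a non-empty set $C_t\cap U_\sigma$. That closed set contains $F_{U_\sigma}$, so it is not in $I$. Hence $C_t$ is positive.
\end{proof}

\begin{thm}\label{zfc}
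There is a maximal cofinitary group which is $P_I$-indestructible for every $\sigma$-ideal $I$ generated by closed sets such that $P_I$ adds one continuous degree. In particular, it is indestructible by Miller forcing, by Sacks forcing and by every Miller partition forcing.
\end{thm}

\begin{proof}
We use $2^\om\times2^\om$ in place of $2^\om$. Let $X$ be the graph of a Sierpi\'nski--Zygmund function, that is, a function $2^\om\to2^\om$ which agrees with each continuous function on a $G_\delta$ set in fewer than $\fc$ points. Such a function is obtained by diagonalizing in $\fc$ steps. Let $\cH$ be the family of all $G_\delta$ sets which contain at most one point of $X$, and let $N=\om^\om$. Then $|X|=|\cH|=|N|=\fc$, and $V$ is admissible. By Theorem~\ref{group} it remains to show that $\cH$ is forced to be a cover.

Let $(\dot y_0,\dot y_1)$ be a name for a point and let $B\in P_I$. If some stronger condition forces $\dot y_0=x$ for some $x\in V$, it forces the point into $\{x\}\times2^\om\in\cH$. Otherwise $B$ forces $\dot y_0\notin V$ and has no positive singletons. Shrinking $B$, we may assume that $B$ is $G_\delta$ and that each $\dot y_i$ is the value at the generic point of a continuous function $f_i$ on $B$, where $f_0$ is a homeomorphism onto a $G_\delta$ set.

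For a $G_\delta$ set $C\subseteq B$, the set $C^*=\{(f_0(x),f_1(x)):x\in C\}$ is the graph of a continuous function on a $G_\delta$ set, and so it is $G_\delta$. In particular $|B^*\cap X|<\fc$. Disjoint sets $C$ give disjoint sets $C^*\subseteq B^*$. By Lemma~\ref{wide}, some positive $C\subseteq B$ therefore has $C^*\cap X=\emptyset$. This $C$ forces $(\dot y_0,\dot y_1)\in C^*\in\cH$.
\end{proof}

\section{Fences from ladders}

For Cohen forcing there is no analogue of Lemma~\ref{wide}, and Corollary~\ref{criterion} asks for a fence which is no larger than the set it is a fence for. Our first source of such sets is a dichotomy: a definably well-ordered set either has a small fence or gives rise to a longer set of the same kind. The construction resembles that of a Morley sequence in model theory.

\begin{defi}
A \emph{ladder} is a sequence $\langle x_\alpha:\alpha<\kappa\rangle$ in $2^\om$ for which there is a family $\cR$ of at most $\lambda$ many $F_{\sigma\delta}$ binary relations on $2^\om$ such that:
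\begin{enumerate}
\item $x_\alpha\,R\,x_\beta$ for all $\alpha<\beta$ and all $R\in\cR$;
\item in $V[c]$ there are no $x,y$, distinct or not, such that $x\,R\,y$ and $y\,R\,x$ for all $R\in\cR$.
\end{enumerate}
\end{defi}

Ladders are injective, and we identify them with their ranges. Since $G_\delta$ sets are $F_{\sigma\delta}$, we may replace $2^\om$ by any zero-dimensional Polish space.

Note that if $A\subseteq 2^\om\times\om^\om$ is $F_{\sigma\delta}$, then so is the set of $x$ whose section $A_x$ is comeager. Indeed, write $A=\bigcap_n\bigcup_mF^{n,m}$ with $F^{n,m}$ closed. Then $A_x$ is comeager iff for all $n$ and $s$ there are $t\supseteq s$ and $m$ with $[t]\subseteq F^{n,m}_x$, and this inclusion is a closed condition on $x$.

\begin{lem}\label{longer}
Let $\theta>\lambda$ be regular. If a ladder of length less than $\theta$ has no fence of size less than $\theta$, then there is a ladder of length $\theta$.
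\end{lem}

\begin{proof}
Let $\langle x_\alpha:\alpha<\kappa\rangle$ be such a ladder, with witness $\cR$, and put $X_\gamma=\{x_\alpha:\alpha<\gamma\}$. Let $\delta\le\kappa$ be least such that $X_\delta$ has no fence of size less than $\theta$. A fence for $X_\gamma$ is also one for $X_{\gamma+1}$, so $\delta$ is a limit ordinal. A \emph{tail} is a set $X_\delta\setminus X_\gamma$ with $\gamma<\delta$.

Fewer than $\theta$ many $G_\delta$ sets, each disjoint from a tail, cannot cover $2^\om$ in $V[c]$. Otherwise we could intersect each of them with the members of a small fence for the corresponding $X_\gamma$, and obtain a fence for $X_\delta$ of size less than $\theta$. The complement of an $F_{\sigma\delta}$ set is a countable union of $G_\delta$ sets. So Lemma~\ref{names} gives the following: for fewer than $\theta$ many $F_{\sigma\delta}$ sets, each containing a tail, there is $w\in\cW$ such that all their preimages under $\hat w$ are comeager.

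We use this to choose $w_j\in\cW$ by recursion on $j<\theta$. We require that the following $F_{\sigma\delta}$ sets have comeager preimages under $\hat w_j$, for all $R\in\cR$, $\gamma<\delta$ and $i<j$:
\[
\{y: x_\gamma\,R\,y\},\qquad\{x: x\,R\,\hat w_i(b)\text{ for comeager many }b\}.
\]
The first set contains a tail. The second contains all of $X_\delta$, because $w_i$ met the first requirement for every $\gamma<\delta$. So the recursion can be carried out.

For $R\in\cR$ define a relation $R^*$ on $\cW$ by
\[
w\,R^*\,w'\iff \hat w'(a)\,R\,\hat w(b)\text{ for comeager many }(a,b).
\]
It is $F_{\sigma\delta}$, and $w_i\,R^*\,w_j$ for $i<j$ by the Kuratowski--Ulam theorem. Suppose that $w,w'\in V[c]$ are related in both directions by every $R^*$. Let $(a,b)$ be Cohen over $V[c]$. Then $\hat w'(a)$ and $\hat w(b)$ are related in both directions by every $R\in\cR$. This is impossible, since $V[c][a,b]$ is a Cohen extension of $V$. Hence $\langle w_j:j<\theta\rangle$ is a ladder.
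\end{proof}

\begin{prop}\label{ladderfence}
If there is a ladder of length $\lambda$, then for some $\kappa\ge\lambda$ a set of size $\kappa$ has a fence of size $\kappa$.
\end{prop}

\begin{proof}
Let $\Theta$ be the least cardinal which is not the length of a ladder, so that $\lambda<\Theta\le\fc^+$. If $\Theta=\kappa^+$, then by Lemma~\ref{longer} any ladder of length $\kappa$ works.

For limit $\Theta$ we glue. Suppose that $Y\subseteq 2^\om$ has size at most $\kappa$, and that $Y$ and the sets $X_u$ for $u\in Y$ have fences $\cH$ and $\cH_u$ of size at most $\kappa$. Then $\bigcup_{u\in Y}\{u\}\times X_u$ has a fence of size at most $\kappa$ in $2^\om\times2^\om$. It consists of the sets $(H\setminus Y)\times2^\om$ for $H\in\cH$ and the sets $\{u\}\times H$ for $u\in Y$ and $H\in\cH_u$.

If $\Theta$ is regular, Lemma~\ref{longer} gives cardinals $\lambda\le\kappa_0<\kappa_1<\cdots<\Theta$ and ladders of length $\kappa_n$ with fences of size at most $\kappa_{n+1}$. Glue them along a countably infinite compact set $Y$, with $\kappa=\sup_n\kappa_n$. If $\Theta$ is singular, Lemma~\ref{longer} for $\theta=\Theta^+$ shows that every ladder has a fence of size at most $\Theta$. Glue $\cf(\Theta)$ many ladders, with lengths cofinal in $\Theta$, along a ladder $Y$ of length $\cf(\Theta)$, with $\kappa=\Theta$.
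\end{proof}

\begin{lem}\label{ladders}
Each of the following implies that there is a ladder of length $\lambda$:
\begin{enumerate}[(a)]
\item $\fb=\lambda$;
\item $\cov(\cM)\ge\lambda$;
\item $\cov(\cN)=\lambda\le\non(\cN)$;
\item $\fb<\fs=\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take a $<^*$-increasing sequence.

(b) For pairs of functions, let $(x,z)\,R\,(x',z')$ iff $z'$ is eventually different from $x$ and $x'=^\infty z$. This relation is asymmetric in every model. Given fewer than $\lambda$ pairs, we find $z'$ by the definition of $\lambda$ and $x'$ by $\cov(\cM)\ge\lambda$.

(c) Consider pairs $(r,U)$, where $r\in2^\om$ and $U$ is a sequence of clopen sets $U_n$ of measure at most $2^{-n}$. The sets $\limsup_nU_n$ form a basis of the null ideal. Let $(r,U)\,R\,(r',U')$ iff $r'\notin\limsup_n U_n$ and $r\in\limsup_n U'_n$, and argue as in (b).

(d) Consider pairs $(A,f)$, where $A\subseteq\om$ is infinite and $f\in\om^\om$ is increasing. Let $D(f,u)=\{n:u(n)<f(n)\}$. For $u\in\cU$ put
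\[
(A,f)\,R_u\,(A',f')\iff A\cap D(f',u)\text{ is infinite and }D(f,u)\text{ does not split }A'.
\]
Let $\nu_A(n)=\min(A\setminus n)$. If two pairs are related in both directions by every $R_u$, then $A\subseteq^*D(f',u)$ for all $u\in\cU$. So $f'\circ\nu_A$ dominates $\cU$, which is impossible in $V[c]$.

Suppose that $(A_\alpha,f_\alpha)$ has been chosen for $\alpha<\beta$, where $\beta<\lambda$. Since $|\beta|\cdot\fb<\fs\le\fd$, there is an increasing $f_\beta$ which is dominated by no $u\circ\nu_{A_\alpha}$. Then every $A_\alpha\cap D(f_\beta,u)$ is infinite. For the same reason there is an infinite $A_\beta$ which is split by no $D(f_\alpha,u)$ with $\alpha<\beta$ and $u\in\cU$.
\end{proof}

\section{Fences from eventually different reals}

Our second construction covers the new reals by few $G_\delta$ sets which avoid a given small set. Say that a family $\cH$ \emph{captures} $w\in\cW$ if $\hat w^{-1}(H)$ is comeager for some $H\in\cH$. Call $w$ \emph{nowhere constant} if $\hat w$ is not constant on any non-empty open set.

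\begin{lem}\label{small}
Assume one of the following:
\begin{enumerate}[(i)]
\item $\fb<\lambda$ and $\non(\cE)<\lambda$;
\item $\fd<\lambda$;
\item $\fb<\lambda$ and $\max\{\fd,\non(\cN)\}\le\lambda$.
\end{enumerate}
Then for every $S\subseteq2^\om$ of size less than $\lambda$ there is a family of at most $\lambda$ many $G_\delta$ sets, disjoint from $S$, which captures every nowhere constant $w\in\cW$.
\end{lem}

\begin{proof}
For positive $k,m\in\om^\om$, a \emph{$(k,m)$-coloring} is a sequence $\chi=\langle\chi_n:n\in\om\rangle$, where $\chi_n$ maps the binary strings of length $m(n)$ to the numbers below $2^{k(n)}$. With the product of the uniform measures, the space of $(k,m)$-colorings is a copy of $2^\om$ with Lebesgue measure. For $y\in2^\om$ let $\chi(y)$ be the function $n\mapsto\chi_n(y\rs m(n))$. For an infinite partial function $e$ let
\[
H(\chi,e)=\{y:\chi(y)(n)=e(n)\text{ for infinitely many }n\in\dom(e)\}.
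\]
This set is $G_\delta$. It is disjoint from $S$ if $e$ is eventually different from $\chi(y)$ for all $y\in S$.

Let $w$ be nowhere constant and enumerate $\om^{<\om}$ as $\{s_j:j\in\om\}$. Put $T_j(l)=\{\hat w(a)\rs l:a\supseteq s_j\}$, so that $|T_j(l)|\to\infty$ as $l\to\infty$. Call $\chi$ \emph{correct at $n$} if for every $j\le n$ the map $\chi_n$ takes all $2^{k(n)}$ values on $T_j(m(n))$. We make two observations.
\begin{enumerate}
\item If there are infinitely many $n\in\dom(e)$ such that $e(n)<2^{k(n)}$ and $\chi$ is correct at $n$, then $\hat w^{-1}(H(\chi,e))$ is comeager. Indeed, for each such $n\ge j$ the open set $\{a:\chi(\hat w(a))(n)=e(n)\}$ meets $[s_j]$.
\item For every $k$ there is $q_k\in\om^\om$ such that, whenever $m(n)\ge q_k(n)$, a random $(k,m)$-coloring is incorrect at $n$ with probability at most $2^{-n}$. Indeed, this probability is at most $(n+1)2^{k(n)}(1-2^{-k(n)})^{L}$, where $L=\min_{j\le n}|T_j(m(n))|$.
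\end{enumerate}

(i) For $k,m\in\cU$ choose a set $C_{k,m}\notin\cE$ of $\non(\cE)$ many $(k,m)$-colorings. Let $e\in\om^\om$ be eventually different from $\chi(y)$ for all $y\in S$ and all $\chi\in\bigcup_{k,m}C_{k,m}$. We use the sets $H(\chi,e)$. Given $w$, choose first $k\in\cU$ and then $m\in\cU$ such that
\[
D=\{n:e(n)<k(n)\text{ and }m(n)\ge q_k(n)\}
\]
is infinite. By (2), the colorings which are incorrect at almost all $n\in D$ form a countable union of closed null sets. So some $\chi\in C_{k,m}$ is correct at infinitely many $n\in D$, and (1) applies.

(ii) There is $k$ such that every family of at most $|S|$ functions has an eventually different function below $2^k$. Otherwise, choose a counterexample for each $k$ in a dominating family of size $\fd$. The union of these has size less than $\lambda$, and a function eventually different from the union gives a contradiction after a finite modification.

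For this $k$, the sequences $\langle(m(n),\chi_n):n\in\om\rangle$ form a copy of $\om^\om$. Choose a non-meager set of $\lambda$ many of them. For each, choose a total $e$ below $2^k$ which is eventually different from all $\chi(y)$ with $y\in S$. Given $w$, comeager many of these sequences are correct at infinitely many $n$, so (1) applies.

(iii) For every family $\mathcal F$ of fewer than $\lambda$ functions, there is an infinite partial function $e$ with $e(n)<n$ which is eventually different from all members of $\mathcal F$ (compare~\cite{HMM}). To see this, let $e'$ be eventually different from all $f\circ u$ with $f\in\mathcal F$ and $u\in\cU$. Choose $u\in\cU$ such that $e'(n)<u(n)$ for infinitely many $n$, and put $e(u(n))=e'(n)$ for these $n$.

Now let $k(n)=n+1$. For each $m$ in a dominating family of size $\fd$, take a non-null set of $\non(\cN)$ many $(k,m)$-colorings. For each of these colorings $\chi$ choose $e$ as above for $\mathcal F=\{\chi(y):y\in S\}$. Given $w$, take $m\ge^*q_k$. By (2) and the Borel--Cantelli lemma, one of the chosen $(k,m)$-colorings is correct at almost all $n$, so (1) applies.
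\end{proof}

We pass from small sets to a set of size $\lambda$ by running along a non-meager set, as in Grzegorek~\cite{Gr} and Raghavan~\cite{Ra2}.

\begin{prop}\label{thinfence}
Under each hypothesis of Lemma~\ref{small}, for some $\kappa\ge\lambda$ a set of size $\kappa$ has a fence of size $\kappa$.
\end{prop}

\begin{proof}
Let $\{x_\alpha:\alpha<\lambda\}\subseteq\om^\om$ be non-meager. Choose pairwise distinct $z_\beta\in\om^\om$ for $\beta<\lambda$ such that $z_\beta$ is eventually different from $x_\alpha$ for all $\alpha\le\beta$. Let $E_\alpha=\{z\in\om^\om:z=^\infty x_\alpha\}$, and let $\cH_\alpha$ be given by Lemma~\ref{small} for $S=\{z_\beta:\beta<\alpha\}$. The family
\[
\cH^*=\{E_\alpha\cap H:\alpha<\lambda,\ H\in\cH_\alpha\}
\]
consists of at most $\lambda$ many $G_\delta$ sets, and none of them contains any $z_\beta$.

Let $w$ be nowhere constant. Then $\hat w(a)\in\om^\om$ for comeager many $a$. By the Kuratowski--Ulam theorem, for comeager many $x$ we have $\hat w(a)=^\infty x$ for comeager many $a$. Hence some $\hat w^{-1}(E_\alpha)$ is comeager, and so $\cH^*$ captures $w$.

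Let $X=2^\om\setminus\bigcup\cH^*$, so that $|X|\ge\lambda$. Let $\cH$ consist of $\cH^*$ and the singletons of $X$. If $\hat w$ is constant on a non-empty open set, that value lies in a member of $\cH$. By Lemma~\ref{names}, $\cH$ is a fence for $X$, and $|\cH|=|X|$.
\end{proof}

\begin{thm}\label{cohen}
If \eqref{exc} fails, then there is a Cohen indestructible maximal cofinitary group.
\end{thm}

\begin{proof}
Suppose that there is no such group. By Corollary~\ref{criterion} and Propositions~\ref{ladderfence} and~\ref{thinfence}, all hypotheses of Lemmas~\ref{ladders} and~\ref{small} fail. By (a), (d) and (b) we have $\fb,\fs,\cov(\cM)<\lambda$. By (i) we then have $\non(\cE)=\lambda$. So $\non(\cN)\ge\lambda$, and (c) gives $\cov(\cN)<\lambda$. Finally, (ii) gives $\lambda\le\fd$ and (iii) gives $\lambda<\max\{\fd,\non(\cN)\}$. This is \eqref{exc}.
\end{proof}

\section{Further applications}

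A forcing $\mathbb P$ is \emph{strongly proper} in the sense of Shelah if the following holds. Whenever $M\ni\mathbb P$ is a countable elementary submodel of a large $H(\vartheta)$, $p\in\mathbb P\cap M$, and $D_k$ for $k\in\om$ are dense subsets of $\mathbb P\cap M$, there is $q\le p$ below which every $D_k$ is predense. The $D_k$ need not belong to $M$. Cohen forcing has this property, and so do Sacks and Miller forcing by the usual fusion. It is preserved by countable support iterations \cite[Chapter IX, \S2]{Sh}. The transfer below parallels Yorioka's theorem for mad families~\cite{Yo}.

\begin{cor}
Assume that \eqref{exc} fails, or more generally that there is a Cohen indestructible maximal cofinitary group. Then there is a cofinitary group which is a maximal eventually different family of permutations in every strongly proper extension. In particular, it is indestructible by all countable support iterations of Cohen, Sacks and Miller forcing.
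\end{cor}

\begin{proof}
By Corollary~\ref{criterion} and Theorem~\ref{group}, there is a cofinitary group $\cG$ such that in $V[c]$ every injection agrees infinitely often with a member of $\cG$. Let $p\in\mathbb P$ force that $\dot h$ is a permutation, and let $M$ contain $\mathbb P$, $p$ and $\dot h$. By elementarity, $\dot h$ determines a name for an injection in the countable forcing $\mathbb P\cap M$. Every extension by a countable forcing is contained in a Cohen extension. So there are $r\le p$ in $M$ and $f\in\cG$ such that, for each $k$, the conditions of $\mathbb P\cap M$ which force $\dot h(n)=f(n)$ for some $n\ge k$ are dense below $r$ in $\mathbb P\cap M$. Strong properness gives $q\le r$ which forces $\dot h=^\infty f$.
\end{proof}

\begin{cor}
Such a group exists under each of the following hypotheses:
\begin{enumerate}
\item $\fc\le\aleph_2$;
\item $\non(\cM)\le\cov(\cM)$, which holds after every finite support iteration of non-trivial ccc forcings of limit length;
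\item one of $\fb$, $\fs$, $\cov(\cN)$ and $\fc$ equals $\non(\cM)$;
\item $\min\{\fd,\non(\cN)\}<\non(\cM)$;
\item there is a Cohen indestructible maximal eventually different family of functions.
\end{enumerate}
\end{cor}

\begin{proof}
Each of (1)--(4) contradicts \eqref{exc}. A family $X\subseteq\om^\om$ as in (5) has size at least $\non(\cM)$. The sets $\{z:z=^\infty x\}$ for $x\in X$, together with the singletons of $2^\om\setminus\om^\om$, form a fence for it.
\end{proof}

\section{Questions}

By Corollary~\ref{criterion}, what remains of the problem for Cohen forcing is a question about sets of reals.

\begin{question}
Does ZFC prove that for some $\kappa\ge\non(\cM)$ a set of size $\kappa$ has a fence of size $\kappa$?
\end{question}

A negative answer needs a model of \eqref{exc} without ladders of length $\non(\cM)$. In such a model $\fc\ge\aleph_3$.

\begin{question}
Is \eqref{exc} consistent?
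\end{question}

The proof of Theorem~\ref{zfc} uses that every new real recovers the generic point, and this fails for iterations.

\begin{question}
Does ZFC prove that some maximal cofinitary group is indestructible by all countable support iterations of Miller forcing?
\end{question}

\begin{thebibliography}{99}
\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.
\bibitem{Bl} A. Blass, Combinatorial cardinal characteristics of the continuum, in \emph{Handbook of Set Theory}, Springer, 2010.
\bibitem{BSZ} J. Brendle, O. Spinas and Y. Zhang, Uniformity of the meager ideal and maximal cofinitary groups, \emph{J. Algebra} 232 (2000), 209--225.
\bibitem{Ca} P. J. Cameron, Cofinitary permutation groups, \emph{Bull. London Math. Soc.} 28 (1996).
\bibitem{FS} V. Fischer and L. Schembecker, Universally Sacks-indestructible combinatorial families of reals, arXiv:2312.10000.
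\bibitem{FSS} V. Fischer, L. Schembecker and D. Schrittesser, Tight cofinitary groups, arXiv preprint, December 2023.
\bibitem{FST} V. Fischer, D. Schrittesser and A. T\"ornquist, A co-analytic Cohen indestructible maximal cofinitary group, arXiv:1603.02024.
\bibitem{FSw} V. Fischer and C. B. Switzer, Tight eventually different families, arXiv:2104.11291.
\bibitem{Gr} E. Grzegorek, Always of the first category sets, \emph{Rend. Circ. Mat. Palermo (2) Suppl.} 6 (1984).
\bibitem{HS} H. Horowitz and S. Shelah, A Borel maximal cofinitary group, arXiv:1610.01344.
\bibitem{HMM} M. Hru\v s\'ak, D. Meza-Alc\'antara and H. Minami, Pair-splitting, pair-reaping and cardinal invariants of $F_\sigma$ ideals, \emph{J. Symbolic Logic} 75 (2010).
\bibitem{KZ} B. Kastermans and Y. Zhang, Cardinal invariants related to permutation groups, \emph{Ann. Pure Appl. Logic} 143 (2006).
\bibitem{KS} A. S. Kechris and S. Solecki, Approximation of analytic by Borel sets and definable countable chain conditions, \emph{Israel J. Math.} 89 (1995).
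\bibitem{PG} J. de J. Pelayo-G\'omez, $\fd=\om_1$ implies $\mathfrak a=\om_1$, arXiv:2610.00639.
\bibitem{Ra1} D. Raghavan, Maximal almost disjoint families of functions, \emph{Fund. Math.} 204 (2009).
\bibitem{Ra2} D. Raghavan, There is a Van Douwen MAD family, \emph{Trans. Amer. Math. Soc.} 362 (2010).
\bibitem{SZ} M. Sabok and J. Zapletal, Forcing properties of ideals of closed sets, arXiv:1001.2819.
\bibitem{Sc} D. Schrittesser, Constructing maximal cofinitary groups, arXiv:2105.11318.
\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.
\bibitem{So} S. Solecki, Covering analytic sets by families of closed sets, \emph{J. Symbolic Logic} 59 (1994).
\bibitem{Sp} O. Spinas, Partition numbers, \emph{Ann. Pure Appl. Logic} 90 (1997).
\bibitem{Yo} T. Yorioka, Two preservation theorems of strongly proper forcing notions, \emph{RIMS K\^oky\^uroku}.
\bibitem{Za} J. Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.
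\bibitem{Zh} Y. Zhang, Maximal cofinitary groups, \emph{Arch. Math. Logic} 39 (2000).
\end{thebibliography}

\end{document}
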